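\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\alph*),itemsep=0pt}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\orig}{[\mathcal{P}_0]}
\newcommand{\aux}{[\mathcal{P}]}
\newcommand{\inner}[1]{[\mathcal{P}(#1)]}

\begin{document}

\title{Providing Certainty: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choi, Schlom, and Zhu (2026) show that a principal who wants early investment should shield the agent from bad news by more than efficient risk sharing requires. We give a short proof of their theorem, and of the two theorems that carry it from a relaxed program to the principal's actual problem, under the original assumptions. A transfer of utility between adjacent histories moves exactly one incentive constraint. This determines the shape of the optimal policy and yields a dichotomy that rules out profitable investment after bad news. An upper bound on the principal's payoff completes the argument.
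\end{abstract}

\section{Introduction}

A firm that can postpone an irreversible investment will often wait to see how policy turns out. A government can remove the reason to wait by promising support even when the news is bad. Choi, Schlom, and Zhu (2026), henceforth CSZ, prove that an optimal policy has this feature. Their Theorem~1 establishes it for a relaxed program. Their Theorems~2 and~3 show that the relaxed program solves the problem in which the agent may use any stopping time.

We prove all three theorems by a shorter route. The inequalities in Theorem~1 come from a single perturbation, without Lagrangian duality. The same perturbation lets us dispense with the case analysis by which CSZ verify the agent's incentives.

An example shows the idea; Section~\ref{sec:overview} then describes the general argument. There are three equally likely histories: bad news arrives at date 1, at date 2, or never. The principal (she) promises subsidies $y_1,y_2,y_3$ in these histories, at costs $y_1^2$, $y_2^2$, and $y_3^2/2$. The agent (he) collects the subsidy if he invests. Investing costs him 6 at date 0, 7 at date 1, and 8 at date 2. The principal wants him to invest at date 0.

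\paragraph*{Three Constraints.}
The agent could instead wait until date 1 or date 2 and invest if no bad news has come, or he could stay out. Deterring these three plans requires
\[
y_1\geq 4,\qquad y_1+y_2\geq 10,\qquad y_1+y_2+y_3\geq 18.
\]
Under the last constraint alone, the cheapest policy is $(4.5,\,4.5,\,9)$. Under all three it is $(5,5,8)$, which is less dispersed.

\paragraph*{Two Transfers.}
Moving subsidy from $y_2$ to $y_1$ relaxes the first constraint and leaves the others unchanged. Moving it from $y_3$ to $y_2$ does the same for the second constraint. Both moves are feasible, so marginal cost cannot rise from one history to the next. Both can be reversed unless the affected constraint holds with equality, so marginal cost can fall only across such a constraint. Here the marginal costs are $(10,10,8)$, and they fall across the second constraint.

\subsection{Overview of the Paper}\label{sec:overview}

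Section~\ref{sec:setup} gives the model, and Section~\ref{sec:optimal} states the theorems. The proof has three steps.

First, the transfers above remain available when the agent is risk averse and his benefit from policy depends on the investment date. It suffices to measure them in utility (Lemma~\ref{lem:transfer}). This gives Theorem~\ref{thm:certainty}(a) and (b).

Second, under a solution to the relaxed program, the agent gains from his investment either in none of the bad histories in which he invests or in all of them (Lemma~\ref{lem:dichotomy}). This gives Theorem~\ref{thm:certainty}(c), and it shows that plans to invest after bad news can be ignored (Lemma~\ref{lem:obedience}).

Third, no incentive-compatible arrangement pays the principal more than the best relaxed program does (Lemma~\ref{lem:bound}). Theorems~\ref{thm:inner} and~\ref{thm:original} follow by comparing values.

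Section~\ref{sec:lit} identifies the ideas taken from earlier work. The Appendix contains complete proofs and uses no result of CSZ.

\section{Setup}\label{sec:setup}

The model and assumptions are those of CSZ. Dates are $0,1,\ldots,T$. We put $N:=T+1$ and write ``investing at date $N$'' for never investing.

\paragraph*{Histories.}
A public signal is good at date 0. If it is good at date $t-1$, it stays good at date $t$ with probability $p_t\in(0,1)$; otherwise it \emph{breaks down} and stays bad. History $i\leq T$ is a breakdown at date $i$, and history $N$ is the absence of any breakdown.\footnote{In the notation of CSZ, history $i\le T$ is $\mathbf b_i$, history $N$ is $\mathbf a$, and date $N$ is $\infty$.} History $i$ has probability $\pi_i>0$. The state is $\theta_i=0$ (bad) for $i\leq T$, and $\theta_N=1$ (good).

\paragraph*{Strategies.}
The principal commits to a \emph{policy rule} $y=(y_1,\ldots,y_N)\in\R_+^N$. The agent then chooses a stopping time $\tau:\{1,\ldots,N\}\to\{0,\ldots,N\}$. At date $t$ he knows the history $i$ if $i\leq t$, and otherwise knows only that $i>t$. Hence $\tau$ is a stopping time exactly when, with $k:=\tau(N)$,
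\begin{equation}\label{eq:stopping}
\tau(i)=k\ \text{ for } i>k,\qquad \tau(i)\geq i\ \text{ for } i\leq k.
\end{equation}

\paragraph*{Principal's Problem.}
With state $\theta$, policy $z\geq0$, and investment date $t$, the agent receives $u(\theta,z,t)$ and the principal receives $v(\theta,z,t)$. Write $\cU(y,\tau)$ and $\cV(y,\tau)$ for their expected payoffs. The principal solves
\[
\orig\qquad \max_{y,\tau}\ \cV(y,\tau)\quad\text{subject to}\quad \cU(y,\tau)\geq \cU(y,\tau')\ \text{ for all stopping times }\tau'.
\]

\paragraph*{Payoff Assumptions.}
A subscript $y$ denotes differentiation in the policy.

\begin{defn}
A function $f$ has \emph{aggregate positive monotonicity} (APM) if, for all dates $r<s\leq T$ and all finite families $(\alpha_j,\vartheta_j,z_j)$ of positive weights, states, and policies,
\[
\sum_j\alpha_jf(\vartheta_j,z_j,s)\geq0\quad\Longrightarrow\quad\sum_j\alpha_jf(\vartheta_j,z_j,r)\geq\sum_j\alpha_jf(\vartheta_j,z_j,s).
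\]
\end{defn}

\begin{assumption}\label{ass:agent}
For $t\leq T$, we have $u(\theta,z,t)=\phi(t)w(\theta,z)+g(\theta,t)$. Moreover:
\begin{enumerate}
\item $w$ is twice continuously differentiable in the policy, $w_y>0$, and $w_{yy}\leq0$;
\item $\phi$ is positive and non-increasing on $\{0,\ldots,T\}$;
\item $u(\theta,z,N)=0$;
\item $u$ has APM;
\item $u$ and $u_y$ are non-decreasing in $\theta$ for $t\leq T$;
\item $u(0,0,t)<0$ for $t\leq T$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:principal}
The function $v$ has the following properties:
\begin{enumerate}
\item $v(\theta,0,N)=0$;
\item $v$ is differentiable in the policy, and $v_{yy}<0$ for $t\leq T$;
\item $v_y(\theta,z,N)\leq0$, and $v(\theta,z,t)\to-\infty$ as $z\to\infty$ for $t\leq T$;
\item $v(\theta,0,t)$ is non-increasing in $t\in\{0,\ldots,N\}$;
\item $v$ has APM;
\item $v(\theta,0,t)$ and $v_y(\theta,z,t)$ are non-decreasing in $\theta$ for $t\leq T$.
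\end{enumerate}
\end{assumption}

Parts (a), (c), (d), and (f) of Assumption~\ref{ass:principal} imply that, for $t\leq T$,
\begin{equation}\label{eq:signs}
v(\theta,z,N)\leq 0\leq v(\theta,0,t),\qquad v(1,z,t)\geq v(0,z,t).
\end{equation}

\section{Optimal Policy Rule}\label{sec:optimal}

\subsection{Simple Stopping Times}

For $0\le t\le N$, the \emph{simple} stopping time $\tau_t$ equals $t$ in histories $i>t$ and equals $N$ in the others. Define
\[
U_t(y):=\sum_{i>t}\pi_i\,u(\theta_i,y_i,t),\qquad V_t(y):=\sum_{i>t}\pi_i\,v(\theta_i,y_i,t).
\]
Thus $U_N=V_N=0$ and $U_t(y)=\cU(y,\tau_t)$. The \emph{auxiliary} and \emph{inner} problems are
\begin{align*}
\aux&\qquad\max_{y,t}\ \cV(y,\tau_t)\quad\text{subject to}\quad U_t(y)\geq U_s(y)\ \text{ for all } 0\le s\le N,\\
\inner{t}&\qquad\max_{y}\ \cV(y,\tau_t)\quad\text{subject to}\quad U_t(y)\geq U_s(y)\ \text{ for all } t<s\leq N.
\end{align*}
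Let $W(t)$ be the value of $\inner{t}$, or $-\infty$ if it is infeasible, and let $W^*:=\max_tW(t)$. A solution $y$ to $\inner{t}$, or $(y,\tau_t)$ to $\aux$, is \emph{standard} if $y_i=0$ for all $i\leq t$.

The following inequality compares two simple stopping times for either player.

\begin{lem}[Investing Earlier]\label{lem:earlier}
Let $(f,F)$ be $(u,U)$ or $(v,V)$. If $r\leq s\le N$ and $F_s(y)\geq0$, then
\[
F_r(y)\geq F_s(y)+\sum_{r<i\leq s}\pi_if(\theta_i,y_i,r).
\]
\end{lem}
\begin{proof}
If $s=r$ or $s=N$, the two sides are equal. Otherwise APM gives $\sum_{i>s}\pi_if(\theta_i,y_i,r)\geq F_s(y)$. Add the terms with $r<i\leq s$.
\end{proof}

\subsection{The Inner Problem: Provision of Certainty}

Fix $t<T$ and a solution $y$ to $\inner{t}$. For $i>t$, let
\[
\rho_i:=-\frac{v_y(\theta_i,y_i,t)}{u_y(\theta_i,y_i,t)}
\]
be the principal's marginal cost of the agent's utility in history $i$. Interior efficient risk sharing would make these costs equal.

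A \emph{multiplier vector} is a vector $(\lambda_s)_{t<s\le N}\geq0$ such that $\lambda_s(U_t(y)-U_s(y))=0$ for each $s$ and $y$ maximizes
\[
L:=V_t+\sum_{s>t}\lambda_s(U_t-U_s)
\]
over $\R_+^N$.\footnote{The objective of $\inner{t}$ differs from $V_t$ only by terms in $y_1,\ldots,y_t$, and these coordinates enter no constraint.} As in CSZ, a constraint is \emph{slack} if its multiplier is zero in every such vector, and \emph{binding} if it is positive in every such vector.

\begin{thm}[Provision of Certainty; CSZ]\label{thm:certainty}
Let $t<T$, and let $y$ solve $\inner{t}$. A multiplier vector exists, and the following hold.
\begin{enumerate}
\item $\rho_T\geq\rho_N$. When $y_T,y_N>0$, the constraint $U_t\geq U_T$ is slack if $\rho_T=\rho_N$ and binding if $\rho_T>\rho_N$.
\item $y_{t+1}\geq\cdots\geq y_T$. For $t<i<T$, the constraint $U_t\geq U_i$ is slack if $y_i=y_{i+1}>0$ and binding if $y_i>y_{i+1}$.
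\item $u(1,y_N,t)\geq u(0,y_{t+1},t)$.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix~\ref{app:certainty}.
\end{proof}

Parts (a) and (b) say that policy is tilted toward bad histories, and most of all toward early ones. Part (c) says that the agent still does best in the good state, so the tilt narrows the spread of his payoffs. The theorem is read off from two lemmas, proved in the same appendix.

\begin{lem}[Transfer]\label{lem:transfer}
Let $t<T$, and let $y$ solve $\inner{t}$.
\begin{enumerate}
\item $\rho_{t+1}\geq\cdots\geq\rho_N$ and $y_{t+1}\geq\cdots\geq y_T$.
\item If $t<i\leq T$ and $y_i>y_{i+1}$, then $\rho_i>\rho_{i+1}$ and $U_i(y)=U_t(y)$.
\item If $t<i\leq T$ and $y_i>0$, every multiplier vector satisfies $\phi(i)\lambda_i\geq\phi(t)(\rho_i-\rho_{i+1})$, with equality if also $y_{i+1}>0$.
\end{enumerate}
\end{lem}

\begin{lem}[Dichotomy]\label{lem:dichotomy}
Let $t<T$, and let $y$ solve $\inner{t}$. Then either
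\begin{enumerate}[label=(\Roman*)]
\item $u(0,y_i,t)\leq0\leq u(1,y_N,t)$ for all $t<i\leq T$; or
\item $0<u(0,y_i,t)\leq u(1,y_N,t)$ for all $t<i\leq T$.
\end{enumerate}
\end{lem}

The reason for the dichotomy is that policy can fall after history $i$ only if the agent is indifferent about waiting until date $i$. He cannot be indifferent if all the histories he would avoid by waiting are profitable. So a policy that starts out profitable never falls.

\subsection{The Original Problem}

The next two theorems extend Theorem~\ref{thm:certainty} to every solution $(y,\tau_t)$ of $\orig$ with $t<T$.

\begin{thm}[CSZ]\label{thm:inner}
Problem $\aux$ has value $W^*$ and has a standard solution. Moreover:
\begin{enumerate}
\item If $(y,\tau_t)$ solves $\aux$, then $W(t)=W^*$ and $y$ solves $\inner{t}$.
\item If $W(t)=W^*$ and $y$ is a standard solution to $\inner{t}$, then there is $r\leq t$ such that $W(r)=W^*$, $y$ solves $\inner{r}$, and $(y,\tau_r)$ solves $\aux$.
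\end{enumerate}
\end{thm}
\begin{proof}
See Appendix~\ref{app:inner}.
\end{proof}

\begin{thm}[CSZ]\label{thm:original}
Problem $\orig$ has value $W^*$. Moreover:
\begin{enumerate}
\item Every standard solution to $\aux$ solves $\orig$.
\item Every solution to $\orig$ of the form $(y,\tau_t)$ solves $\aux$.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix~\ref{app:original}.
\end{proof}

Theorem~\ref{thm:original} rests on one lemma for each player.

\begin{lem}[Obedience]\label{lem:obedience}
If $y$ is a standard solution to $\inner{t}$ and $U_t(y)=\max_sU_s(y)$, then $(y,\tau_t)$ is feasible for $\orig$.
\end{lem}

\begin{lem}[Upper Bound]\label{lem:bound}
If $(y,\tau)$ is feasible for $\orig$, then $\cV(y,\tau)\leq W^*$.
\end{lem}

For the first lemma, investing after a breakdown is never profitable under (I). Under (II) the agent wants to invest whatever happens after date $t$, so waiting has no value. For the second, we compare $(y,\tau)$ with a rule that is feasible for an inner problem. That rule has to deter only simple deviations.

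\section{Related Literature}\label{sec:lit}

The only earlier proof we know is that of CSZ, and we keep several of their ideas. These are the decomposition \eqref{eq:decomp}, the use of APM at the first constraint that holds with equality, the comparison of stopping times history by history, and the reuse of the principal's favorite post-breakdown policy. Our proof of Theorem~\ref{thm:inner} is essentially theirs. They also identify $\infty$ with $T+1$ in one of their proofs about rent.

The savings come in three places. CSZ derive Theorem~\ref{thm:certainty} from the full first-order conditions, with separate arguments for (a), (b), and (c). We use one transfer, and multipliers enter only the assertions that mention them. CSZ verify obedience through two lemmas, one with three cases and one with four, organized by which constraints bind. Lemma~\ref{lem:dichotomy} replaces these cases and also proves part (c). Finally, CSZ start from an optimum of $\orig$, sign the principal's payoffs there by a separate argument in their online appendix, and check a modified rule against all stopping times. Lemma~\ref{lem:bound} applies to any feasible pair and needs none of these three steps.

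The perturbation is of a familiar kind. Grossman and Hart (1983) take the agent's utility as the control variable. Rogerson (1985) shifts utility between adjacent periods while preserving incentives, and Garrett and Pavan (2015) develop a variational approach to dynamic screening. When $\phi$ is constant, the constraints of $\inner{t}$ are lower bounds on partial sums of utilities. Monotone marginal costs are known in separable programs with such constraints; see Padakandla and Sundaresan (2009).

\section{Conclusion}

Each constraint against waiting in the CSZ model can be moved on its own by a transfer between two neighboring histories. Together with APM, this fact accounts for both the provision of certainty and the agent's obedience. The argument relies on histories being ordered by a single breakdown date, and we have not addressed richer signal processes.

\section*{References}

\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt}
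\item Choi, A.~B., C.~Schlom, and C.~Zhu (2026): ``Providing Certainty,'' arXiv:2606.28583.
\item Garrett, D.~F., and A.~Pavan (2015): ``Dynamic Managerial Compensation: A Variational Approach,'' \emph{Journal of Economic Theory}, 159, 775--818.
\item Grossman, S.~J., and O.~D.~Hart (1983): ``An Analysis of the Principal-Agent Problem,'' \emph{Econometrica}, 51, 7--45.
\item Luenberger, D.~G. (1969): \emph{Optimization by Vector Space Methods}, Wiley.
\item Padakandla, A., and R.~Sundaresan (2009): ``Separable Convex Optimization Problems with Linear Ascending Constraints,'' \emph{SIAM Journal on Optimization}, 20, 1185--1204; arXiv:0707.2265.
\item Rogerson, W.~P. (1985): ``Repeated Moral Hazard,'' \emph{Econometrica}, 53, 69--76.
\end{list}

\appendix
\section{Appendix}

\subsection{Preliminaries}\label{app:prelim}

By \eqref{eq:stopping}, a stopping time with $\tau(N)=k$ gives
\begin{equation}\label{eq:decomp}
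\begin{aligned}
\cU(y,\tau)&=U_k(y)+\sum_{i\leq k}\pi_i\,u(\theta_i,y_i,\tau(i)),\\
\cV(y,\tau)&=V_k(y)+\sum_{i\leq k}\pi_i\,v(\theta_i,y_i,\tau(i)).
\end{aligned}
\end{equation}
In particular, \eqref{eq:signs} gives $\cV(y,\tau_t)\leq V_t(y)$, with equality if $y_1=\cdots=y_t=0$. These coordinates enter neither $V_t$ nor the constraints of $\inner{t}$. So $W(t)$ is the supremum of $V_t$ over the feasible set, and every solution to $\inner{t}$ attains it.

The feasible set is closed. For $t\le T$, each $v(\theta,\cdot,t)$ is continuous and tends to $-\infty$, so $V_t$ has compact upper level sets in $(y_{t+1},\ldots,y_N)$. Hence $\inner{t}$ has a standard solution whenever it is feasible. The zero rule solves $\inner{N}$, so $W^*\geq W(N)=0$.

\subsection{Proof of Theorem~\ref{thm:certainty}}\label{app:certainty}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
For $s>t$, up to a constant independent of $y$,
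\begin{equation}\label{eq:gap}
U_t-U_s=\phi(t)\sum_{t<j\leq s}\pi_jw(\theta_j,y_j)+\bigl(\phi(t)-\phi(s)\bigr)\sum_{j>s}\pi_jw(\theta_j,y_j),
\end{equation}
where the last term is absent if $s=N$. Raising any $y_j$ therefore preserves feasibility, so $\rho_j\geq0$ for all $j>t$. It follows that, for $i,j>t$,
\begin{equation}\label{eq:compare}
\theta_i\leq\theta_j\ \text{ and }\ y_i\geq y_j\quad\Longrightarrow\quad\rho_i\geq\rho_j,\ \text{ strictly if }y_i>y_j.
\end{equation}
Indeed, concavity and Assumptions~\ref{ass:agent}(e) and~\ref{ass:principal}(f) give $-v_y(\theta_i,y_i,t)\geq-v_y(\theta_j,y_j,t)\geq0$ and $0<u_y(\theta_i,y_i,t)\leq u_y(\theta_j,y_j,t)$. The first inequality is strict if $y_i>y_j$.

Fix $i$ with $t<i\leq T$. Change $y_i$ and $y_{i+1}$ so that $\pi_iw(\theta_i,y_i)$ rises by $\varepsilon$ and $\pi_{i+1}w(\theta_{i+1},y_{i+1})$ falls by $\varepsilon$. Since $w_y>0$, this is possible for small $\varepsilon>0$ if $y_{i+1}>0$, and for small $\varepsilon<0$ if $y_i>0$. Unless $s=i$, the two histories lie in the same sum in \eqref{eq:gap}. So $U_t-U_i$ rises by $\phi(i)\varepsilon$, and no other constraint changes. At $\varepsilon=0$,
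\[
\frac{dV_t}{d\varepsilon}=-\phi(t)(\rho_i-\rho_{i+1}).
\]

(a) If $y_{i+1}>0$, small $\varepsilon>0$ is feasible, so optimality gives $\rho_i\geq\rho_{i+1}$. If $y_{i+1}=0$, then \eqref{eq:compare} gives the same inequality. For $i<T$ both states are bad, so $y_{i+1}>y_i$ would imply $\rho_{i+1}>\rho_i$ by \eqref{eq:compare}. Hence $y_i\geq y_{i+1}$.

(b) By \eqref{eq:compare}, $\rho_i>\rho_{i+1}$. Since $y_i>0$, small $\varepsilon<0$ is possible, and it raises $V_t$. It must then be infeasible, which forces $U_t=U_i$.

(c) At $\varepsilon=0$ we have $dL/d\varepsilon=\phi(i)\lambda_i-\phi(t)(\rho_i-\rho_{i+1})$. Since $y$ maximizes $L$, this is non-negative when $\varepsilon<0$ is possible, and zero when both signs are.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dichotomy}]
Suppose $u(0,y_{t+1},t)\leq0$. By Lemma~\ref{lem:transfer}(a), $u(0,y_i,t)\leq0$ for all $t<i\leq T$. Since $U_t\geq U_N=0$, we get (I).

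Now suppose $u(0,y_{t+1},t)>0$. If $y_i>y_{i+1}$ for some $t<i\leq T$, take the least such $i$. Then $u(0,y_j,t)>0$ for all $t<j\leq i$. Lemma~\ref{lem:transfer}(b) gives $U_i=U_t\geq0$, and Lemma~\ref{lem:earlier} then gives $U_t>U_i$, a contradiction. Hence $y_{t+1}\leq\cdots\leq y_N$, and (II) follows from Assumption~\ref{ass:agent}(a) and (e).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:certainty}]
The inequalities in (a) and (b) are in Lemma~\ref{lem:transfer}(a). Part (c) holds under both alternatives of Lemma~\ref{lem:dichotomy}.

When $y_i,y_{i+1}>0$, Lemma~\ref{lem:transfer}(c) makes $\lambda_i$ a positive multiple of $\rho_i-\rho_{i+1}$. For $i=T$ this is the rest of (a). For $i<T$ it shows that $y_i=y_{i+1}>0$ implies $\lambda_i=0$. If $y_i>y_{i+1}$, then Lemma~\ref{lem:transfer}(b) and (c) give $\lambda_i>0$.

It remains to see that a multiplier vector exists. One does whenever the objective and the finitely many constraint functions are concave on a convex domain, and some point of the domain satisfies all constraints strictly (Luenberger, 1969, Section~8.3, Theorem~1). Here $V_t$ is concave on $\R_+^N$. By \eqref{eq:gap}, each $U_t-U_s$ is concave and strictly increasing in $y_{t+1}$, so raising $y_{t+1}$ supplies such a point.
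\end{proof}

\subsection{Proof of Theorem~\ref{thm:inner}}\label{app:inner}

If $(y,\tau_t)$ is feasible for $\aux$, then $y$ is feasible for $\inner{t}$, so
\begin{equation}\label{eq:chain}
\cV(y,\tau_t)\leq W(t)\leq W^*.
\end{equation}
Take $t$ and $y$ as in (b); such a pair exists by Appendix~\ref{app:prelim}. The constraints of $\inner{t}$ let us choose a maximizer $r\leq t$ of $s\mapsto U_s(y)$. Then $(y,\tau_r)$ is feasible for $\aux$, and $y_i=0$ for $i\leq r$. Since $V_t(y)=W^*\geq0$, Lemma~\ref{lem:earlier} and \eqref{eq:signs} give
\[
\cV(y,\tau_r)=V_r(y)\geq V_t(y)+\sum_{r<i\leq t}\pi_i\,v(\theta_i,0,r)\geq W^*.
\]
So \eqref{eq:chain} holds with equalities at $(y,\tau_r)$. This proves (b), and it shows that $\aux$ has value $W^*$ and a standard solution. Every solution to $\aux$ then satisfies \eqref{eq:chain} with equalities, which is (a). \qed

\subsection{Proof of Theorem~\ref{thm:original}}\label{app:original}

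\begin{proof}[Proof of Lemma~\ref{lem:obedience}]
Let $\tau$ be a stopping time and $k=\tau(N)$. If $u(\theta_j,y_j,\tau(j))\leq0$ for all $j\leq k$, then \eqref{eq:decomp} gives $\cU(y,\tau)\leq U_k\leq U_t$.

Otherwise $u(\theta_j,y_j,\tau(j))>0$ for some $j\leq k$. Then $j\leq\tau(j)\leq T$, and $y_j>0$ by Assumption~\ref{ass:agent}(f). As $y$ is standard, $j>t$; in particular $t<T$ and $t<k$. APM gives $u(0,y_j,t)>0$, so alternative (II) holds. Now $\tau_t$ does at least as well as $\tau$ in every history $i$. If $i\leq t$, the state is bad and $y_i=0$, so $\tau$ pays at most 0, which is what $\tau_t$ pays. If $i>t$, then $\tau_t$ pays a positive amount and $\tau(i)\geq\min\{i,k\}>t$. So $\tau$ pays either at most 0 or, by APM, at most what $\tau_t$ pays.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bound}]
Let $k=\tau(N)$. For $s>k$, the agent could switch to $\tau_s$ in the histories $i>k$, so $y$ is feasible for $\inner{k}$. He could also decline to invest in any one history $i\leq k$, so $u(\theta_i,y_i,\tau(i))\geq0$ for these $i$.

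Let $m$ be the largest of $0$ and the numbers $v(\theta_i,y_i,\tau(i))$ with $i\leq k$. Put $\ell=k$ if $V_k(y)\geq0$, and $\ell=N$ otherwise. Either way, $y$ is feasible for $\inner{\ell}$ and $V_\ell(y)\geq0$. By \eqref{eq:decomp},
\begin{equation}\label{eq:bound}
\cV(y,\tau)\leq V_\ell(y)+m\sum_{i\leq\ell}\pi_i.
\end{equation}
If $m=0$, the right side is at most $W(\ell)$, and we are done.

If $m>0$, it is attained at some $j\le k$, and $j\leq\tau(j)\leq T$ by \eqref{eq:signs}. Put $c=y_j$. APM gives $u(0,c,0)\geq0$ and $v(0,c,0)\geq m$. The same inequalities hold in the good state, by Assumption~\ref{ass:agent}(e) and \eqref{eq:signs}. Define $\tilde y_i=c$ for $i\leq\ell$ and $\tilde y_i=y_i$ for $i>\ell$. This changes neither $U_s$ nor $V_s$ for $s\geq\ell$.

Hence $s\mapsto U_s(\tilde y)$ has a maximizer $s\leq\ell$, and the maximum is at least $U_N=0$. Lemma~\ref{lem:earlier} gives $U_0(\tilde y)\geq U_s(\tilde y)$, so $\tilde y$ is feasible for $\inner{0}$. Applying Lemma~\ref{lem:earlier} to the principal and using \eqref{eq:bound},
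\[
W(0)\geq V_0(\tilde y)\geq V_\ell(y)+m\sum_{i\leq\ell}\pi_i\geq\cV(y,\tau).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:original}]
By Theorem~\ref{thm:inner} and Lemma~\ref{lem:obedience}, any standard solution to $\aux$ is feasible for $\orig$ and pays the principal $W^*$. By Lemma~\ref{lem:bound} it solves $\orig$, which proves (a). Such a solution exists, so $\orig$ has value $W^*$. Finally, a solution $(y,\tau_t)$ to $\orig$ is feasible for $\aux$ and pays $W^*$, which proves (b).
\end{proof}

\end{document}
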